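\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title{Large-time behavior of solutions of parabolic equations on $\R^N$
with localized initial data:\\ failure of quasiconvergence for $N\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded solutions of $u_t=\Delta u+f(u)$ on $\R^N$ whose initial
data tend to a constant at infinity. For $N=1$, large classes of such
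solutions are known to be quasiconvergent: each limit profile as $t\to\infty$
is a steady state. We show that quasiconvergence fails in every dimension
$N\ge2$, for $C^\infty$ nonlinearities. It fails for compactly supported
perturbations of a linearly stable constant, for compactly supported
perturbations of the unstable zero of a bistable nonlinearity, and for
positive data decaying to the stable zero $0$ of a bistable nonlinearity.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}
u_t&=\Delta u+f(u), && x\in\R^N,\ t>0,\label{eq}\\
u(x,0)&=u_0(x), && x\in\R^N,\label{ic}
\end{align}
with $f$ locally Lipschitz and $u_0$ bounded and continuous. The orbit of a
bounded solution is relatively compact in $L^\infty_{loc}(\R^N)$. Its
accumulation points as $t\to\infty$ are called \emph{limit profiles}. The
solution is \emph{quasiconvergent} if all of them are steady states of
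\eqref{eq}. We ask whether initial data that are simple at spatial infinity
must produce a quasiconvergent solution.

Some condition at infinity is needed. Gallay and Slijep\v cevi\'c \cite{GS}
proved that for $N\le2$ at least one limit profile is a steady state. The
others need not be, even for $N=1$, as suggested by \cite{ER} and proved by
Pol\'a\v cik \cite{P1,P2}. In those examples the initial data oscillate
infinitely often, and each oscillation eventually causes one event near the
origin.

On the line, quasiconvergence is by now known for most data with limits at
$\pm\infty$. Matano and Pol\'a\v cik \cite{MP} proved it for every locally
Lipschitz $f$ with $f(0)=0$ when $u_0\ge0$ and $u_0(\pm\infty)=0$. Pauthier
and Pol\'a\v cik \cite{PP1} proved it for every locally Lipschitz $f$ when the
two limits are distinct. By \cite[Remark 3.3]{PP1}, their proof also covers
equal limits if $u$ meets each of its reflections only finitely many times.
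Assuming that the zeros of $f$ are nondegenerate, they then treated equal
limits in general. Quasiconvergence holds unless the common limit is an
unstable zero \cite{PP2}, and also in that case if the solution has finitely
many critical points \cite{PP3}. All these proofs use the zero number. We
refer to \cite{P3} for a survey.

For $N\ge2$, the known positive results rely on symmetry, a sign, or finite
energy, together with nondegeneracy conditions. Du and Pol\'a\v cik \cite{DP}
proved convergence for nonnegative compactly supported data, and Restrepo
\cite{R} removed the support condition for a class of equations.
Pol\'a\v cik \cite{P4} proved quasiconvergence for radial data with a stable
limit at infinity. In the negative direction, Pol\'a\v cik and Yanagida
\cite{PY} found positive localized solutions that are not quasiconvergent.
Their construction uses a Sobolev supercritical power and requires $N\ge3$.

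Two questions remain from this work. Is a bounded solution with compactly
supported data quasiconvergent, at least when $0$ is linearly stable? Does the
theorem of \cite{MP} hold in the plane? To our knowledge both have been open.
We answer both in the negative.

\begin{theorem}\label{thm1}
Let $N\ge2$. There are $f\in C^\infty(\R)$ with $f(0)=0$ and
$u_0\in C_c^\infty(\R^N)$ such that the solution of \eqref{eq}, \eqref{ic} is
bounded and not quasiconvergent. Either of the following can be required in
addition:
\begin{itemize}
\item[(i)] $f'(0)<0$;
\item[(ii)] $f$ is bistable, with stable zeros $\pm1$, no other zero than $0$,
and $f'(0)>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm2}
Let $N\ge2$. There are $f\in C^\infty(\R)$, with $f(0)=f(1)=0$, $f<0$ on
$(0,\frac12)$ and $f>0$ on $(\frac12,1)$, and a smooth function $u_0$, with
$0<u_0<1$ and $u_0(x)\to0$ as $|x|\to\infty$, such that the solution of
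\eqref{eq}, \eqref{ic} is not quasiconvergent.
\end{theorem}

\begin{remark}
(i) By Theorem \ref{thm2}, the theorem of \cite{MP} holds in dimension one
only. In our example $0$ attracts from the right, whereas in \cite{PY} it
repels. Unlike the solutions in \cite{PY}, ours does not decay at infinity
uniformly in $t$.

(ii) In Theorem \ref{thm1} the initial data contain no oscillations at all
outside a ball, yet they cause infinitely many events near the origin.

(iii) In all three examples the two outermost zeros of $f$ are wells of equal
depth, and $f$ vanishes there to infinite order. We use this in an essential
way. We do not know whether such examples exist when $f$ is analytic or when
all its zeros are nondegenerate.
\end{remark}

The mechanism is as follows. We let $f$ have a sequence of near-zeros
accumulating at each of the two wells. The solution needs a long time to pass
each of them, so at any given time it sees two provisional wells. These have
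slightly different depths, and the deeper phase slowly invades the other. We
arrange that the deeper side alternates. If both phases survive forever, they
take turns at the origin. If the solution is also symmetric, the exchange at
the origin is a collision of interfaces, and it can be made to happen at a
rate bounded away from zero. The main work is to keep both phases alive.

Section \ref{prelim} contains comparison lemmas and a nonexistence result for
ordered families of steady states. The theorems are proved in Section
\ref{proofs}.

\section{Preliminaries}\label{prelim}

We write $x=(x_1,x')$ and call a function \emph{symmetric} if it depends only
on $|x_1|$ and $|x'|$. Symmetric data give symmetric solutions. In each
construction, all solutions take values in $[-1,1]$ and all nonlinearities
have a common Lipschitz constant. Hence $u_t$ and $D^2u$ are uniformly bounded
and uniformly H\"older continuous for $t\ge1$.

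Let $G$ be the heat kernel. If $z$ is bounded and $z_t\le\Delta z+\Lambda z$
wherever $z>0$, then
\begin{equation}\label{gauss}
z_+(\cdot,t)\le e^{\Lambda(t-t_0)}\,G(\cdot,t-t_0)*z_+(\cdot,t_0)\qquad(t>t_0).
\end{equation}
This gives continuous dependence on the data in $L^\infty_{loc}$. It also
allows us to compare $u$, at the center of a large ball and for a bounded
time, with a solution of $\dot\xi=f(\xi)$.

\subsection{Profiles and moving balls}

We use barriers of the kind introduced in \cite{AW}. A \emph{lower profile}
for $g$ with \emph{speed} $c\in\R$ is a function $\phi\in C^2[0,L]$ such that
\[
\phi'(0)=0,\quad \phi'\le0,\quad g(\phi(0))>0,\quad
\phi''+c\phi'+g(\phi)>0\ \text{ on }[0,L].
\]
We call $\phi(0)$ its \emph{plateau}, $\phi(L)$ its \emph{foot} and $L$ its
\emph{length}. An \emph{upper profile} is defined by reversing the three
inequalities. A profile remains one if $c$ is decreased or slightly increased,
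and if $g$ is slightly changed in the supremum norm.

Suppose that $g(q)>0$ and that the solution of $\phi''+c\phi'+g(\phi)=0$
starting at $(q,0)$ reaches the level $p<q$, with $\phi'<0$ after the start.
Replacing $g$ by $g-\e$ in this equation, we obtain a lower profile for $g$
with plateau $q$ and foot below $p$.

\begin{lemma}\label{ball}
Let $\phi$ be a lower profile for $f$ with plateau $q$, foot $p$, length $L$
and speed $c$. Let $x_0(t)$ and $\rho(t)>L$ be affine on $[t_0,t_1]$, with
\[
|\dot x_0|+\dot\rho\le c-\frac{N-1}{\rho-L},
\]
and let $B(t)$ be the closed ball with center $x_0(t)$ and radius $\rho(t)$.
Let $u$ solve \eqref{eq}, with $u(\cdot,t_0)\ge q$ in $B(t_0)$ and
$u(\cdot,t)\ge p$ in $B(t)$ for all $t\in[t_0,t_1]$. Then $u(x,t)\ge q$ for
$|x-x_0(t)|\le\rho(t)-L$. The symmetric statement holds for upper profiles.
\end{lemma}

\begin{proof}
Extend $\phi$ by $q$ to negative arguments. Then $\phi(|x-x_0(t)|-\rho(t)+L)$
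is a $C^{1,1}$ subsolution in $B(t)$. It is at most $q$, and it equals $p$ on
$\partial B(t)$.
\end{proof}

Fix $\beta\in C^\infty(\R)$, positive on $(0,1)$ and zero elsewhere, with
$\int\beta=1$. For an interval $J=(p,q)$ put
$\beta_J(u)=|J|^{-1}\beta((u-p)/|J|)$. The solution of $\phi''+\beta(\phi)=0$
starting at $(\frac12,0)$ crosses $0$ with negative slope. So $\beta$ has a
lower profile with some speed $c_\beta\in(0,\frac12]$. By scaling,
\begin{equation}\label{bump}
M\beta_J\text{ has a lower profile with speed }c_\beta\sqrt M/|J|\qquad(M>0).
\end{equation}
Its plateau is the midpoint of $J$. Its foot lies below $J$, as close to $J$
as we wish.

The next lemma gives matching speeds for lower and upper profiles. It allows
degenerate and interior zeros.

\begin{lemma}\label{speed}
Let $-1\le p\le-\frac12$ and $\frac12\le q\le1$. Let $g$ be smooth, with
$g(p)=g(q)=0$ and $g(u)=u$ for $|u|\le\frac18$. Assume that on $[p,q]$ we have
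$|g|\le1$ and $ug(u)\ge0$, and that $g$ has finitely many zeros there. Assume
$I:=\int_p^qg\neq0$. Then there is $c^*$ with $C_0^{-1}\le c^*/I\le C_0$, where
$C_0\ge1$ is an absolute constant, such that:
\begin{itemize}
\item[(i)] for $c<c^*$ there is a lower profile with speed $c$, plateau in
$(0,q)$ and foot below $p$;
\item[(ii)] for $c>c^*$ there is an upper profile with speed $-c$, plateau
$p'\in(p,0)$ and foot above $q$. If $c<0$, then $\int_{p'}^qg<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the solution of $\phi''+c\phi'+g(\phi)=0$ through $(0,-y)$, $y>0$.
While it is monotone, $P=-\phi'$ is a function of $u=\phi$, with $P'=c-g/P$
and $P(0)=y$. Thus
\begin{equation}\label{ident}
\tfrac12P(u_2)^2-\tfrac12P(u_1)^2=c\int_{u_1}^{u_2}P-\int_{u_1}^{u_2}g .
\end{equation}
Say that the orbit \emph{passes $p$} if $P>0$ on $[p,0]$, and that it
\emph{passes $q$} if $P>0$ on $[0,q]$. Let $y_-(c)$ and $y_+(c)$ be the
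respective infima of such $y$.

For fixed $c$, the gap between two orbits increases with $|u|$, because
$(P_2-P_1)'=g\,(1/P_1-1/P_2)$. So on each side at most one orbit ends at any
given zero of $g$. Every other orbit that does not pass \emph{turns}: $\phi'$
vanishes at a finite point where $g(\phi)\ne0$. If $y_-(c)<y_+(c)$, some orbit
therefore passes $p$ and turns in $(0,q)$, which gives the profile in (i). If
$y_+(c)<y_-(c)$, some orbit passes $q$ and turns at a level $p'\in(p,0)$.
Reversing its direction gives the profile in (ii). The last assertion of (ii)
follows from \eqref{ident} on $[p',q]$.

Let $c_1<c_2$, and let $P_1,P_2$ be corresponding orbits. If $P_1\ge P_2$ at
some $u_1\le0$, then $P_1>P_2$ to the left of $u_1$ as long as $P_2$ exists.
So $y_-$ is nondecreasing. Suppose that $y_-(c_1)=y_-(c_2)=y>0$. The orbits
starting from $y$ satisfy $P_1>P_2$ at a small $u_1<0$. This remains true if
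we start $P_1$ from $y-\e$ and $P_2$ from $y+\e$. Then $P_2$ passes $p$, and
hence so does $P_1$, a contradiction. So $y_-$ is strictly increasing where it
is positive, and by \eqref{ident} it is positive for $c\ge0$. Symmetrically,
$y_+$ is nonincreasing, and strictly decreasing for $c\le0$. Hence $y_--y_+$
is strictly increasing.

It remains to locate its change of sign $c^*$. By symmetry we may assume
$I>0$. Let $c\ge0$. If an orbit passes $p$ and turns at $q'$, then
\eqref{ident} gives $c\int_p^{q'}P\le I$. It also gives
$\frac12P(u)^2\ge\int_p^u|g|$ for $u\le0$, so $\int P$ is bounded below and
$c\le C_0I$. If $c\le1$ and an orbit passes $q$ and turns at $p'$, then
$c\int_{p'}^qP\ge I$. Here $P$ is bounded by an absolute constant, since
$P(p')=0$ and $(\frac12P^2)'\le P+1$. So $c\ge I/C_0$. Thus
$I/C_0\le c^*\le C_0I$.
\end{proof}

At nondegenerate zeros we need a quantitative version. It is a variant of the
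barrier of Fife and McLeod \cite{FM}.

\begin{lemma}\label{wave}
Let $\Phi''+c\Phi'+g(\Phi)=0$ and $\Phi'<0$ on $\R$, with $\Phi(-\infty)=q$,
$\Phi(\infty)=p$ and $g'(p),g'(q)<0$. For small $\delta>0$ there is a lower
profile with plateau $q-\delta$, foot at most $p-\delta/2$, speed $c-C\delta$
and length $O(|\log\delta|)$.
\end{lemma}

\begin{proof}
Choose $\Theta$ with $0\le\Theta'\le1$ and $|\Theta''|\le C\delta^{-2}$, such
that $\Theta=q-\delta$ on $[q-\delta^2/2,q]$ and $\Theta'=1$ below
$q-\delta^2$. Then $\Theta(s)=s-\delta+O(\delta^2)$. Let $\phi=\Theta(\Phi)$
on the interval where $p+\delta/4\le\Phi\le q-\delta^2/2$. Its length is
$O(|\log\delta|)$, because $\Phi$ approaches its limits exponentially. Since
$|\Phi'|\le C(q-\Phi)$,
\[
\phi''+(c-M\delta)\phi'+g(\phi)
=g(\phi)-g(\Phi)+M\delta\,\Theta'(\Phi)|\Phi'|+O(\delta^2).
\]
Where $\Phi$ is near $p$ or $q$, the difference $g(\phi)-g(\Phi)$ is at least
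a positive multiple of $\delta$. Elsewhere it is $O(\delta)$, and the next
term dominates it if $M$ is large.
\end{proof}

\subsection{Hyperbolic rescaling}

Let $u^\la$ solve \eqref{eq} with $f=f^\la$, where $\la\to\infty$. Put
$U^\la(x,t)=u^\la(\la x,\la t)$. As in \cite{BP}, define
\[
U_*(x,t)=\liminf_{\la\to\infty,\ (y,s)\to(x,t)}U^\la(y,s),\qquad
U^*(x,t)=\limsup_{\la\to\infty,\ (y,s)\to(x,t)}U^\la(y,s).
\]
These functions are lower and upper semicontinuous, respectively.

Lemma \ref{ball} has the following rescaled form. Let $\phi$ be a lower
profile for $g$, and let all $f^\la$ be sufficiently close to $g$. Suppose
that $\rho>0$, $|\dot x_0|+\dot\rho\le c$, $U_*>q$ in $B(t_0)$, and $U_*>p$ in
each $B(t)$. Then $U_*\ge q$ in the interior of $B(t)$ for $t_0<t\le t_1$.
Indeed, the hypotheses hold for $U^\la$ on a slightly longer time interval,
and the length and the curvature term disappear in the limit.

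\begin{lemma}\label{clock}
Assume that $\la f^\la\ge\mu>0$ on $[p,q]$ for large $\la$, and that
$U_*(x,t)>p$ for $t_0\le t\le t_1$. Assume also that $U^\la(\cdot,t_0)\ge y$
near $x$ for large $\la$, as is the case if $y<U_*(x,t_0)$. Then
\[
U_*(x,t)\ge\min\{q,\ y+\mu(t-t_0)\}\qquad(t_0<t\le t_1).
\]
The symmetric statement holds for $U^*$ if $\la f^\la\le-\mu$.
\end{lemma}

\begin{proof}
For large $\la$ we have $U^\la>p$ on a fixed small cylinder around
$\{x\}\times[t_0,t_1]$, extending slightly beyond $t_1$. For $0<\mu'<\mu$ and
large $M$, the function
\[
\psi(z,t)=\min\{q,\ y-\e+\mu'(t-t_0)\}-M|z-x|^2
\]
is below $U^\la$ on the parabolic boundary. We have
$U^\la_t=\la^{-1}\Delta U^\la+\la f^\la(U^\la)$. At a first contact point this
would give $\mu'\ge\mu-2NM/\la$, which is false for large $\la$.
\end{proof}

\subsection{Ordered families of steady states}

The next lemma will show that the exchange of phases at the origin cannot
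always take place through steady states.

\begin{lemma}\label{nofol}
Let $f$ be smooth with $f(\pm1)=0$. Assume that $W(u)=\int_u^1f$ is positive
on $(-1,1)$ and that $W(-1)=0$. Then there is no family $w_\sigma$,
$\sigma\in\mathbb Q\cap(-1,1)$, of symmetric steady states with values in
$[-1,1]$ which is nondecreasing in $\sigma$ and satisfies
$w_\sigma(0)=\sigma$.
\end{lemma}

\begin{proof}
Suppose that there is one, and put $w_{\pm1}\equiv\pm1$. By the Harnack
inequality, $0<w_{\sigma'}-w_\sigma\le C_R(\sigma'-\sigma)$ in $B_R$ for
$\sigma<\sigma'$. So the family extends to a continuous, strictly increasing
family of steady states indexed by $[-1,1]$.

As in \cite{AAC}, it follows that $w=w_0$ minimizes the energy
\[
E(z,B_R)=\int_{B_R}\tfrac12|\nabla z|^2+W(z)
\]
among functions with values in $[-1,1]$ and the same boundary values. Indeed,
a minimizer $z$ is a steady state, and $z\le w_1$. By the strong maximum
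principle we can lower $\sigma$ to $0$ while keeping $z\le w_\sigma$.
Similarly $z\ge w_0$. Comparison with a function equal to $1$ in $B_{R-1}$ now
gives $E(w,B_R)\le CR^{N-1}$.

We use two classical results. First, $R^{1-N}E(w,B_R)$ is nondecreasing for a
bounded entire solution when $W\ge0$ \cite{M3}. So this quantity has a finite
positive limit as $R\to\infty$. The second result is the Modica--Mortola
theorem for minimizers \cite{M1,M2}, which needs no nondegeneracy of the
wells. Along a sequence $R_j\to\infty$, the functions $w(R_jx)$ converge in
$L^1_{loc}$ to $1_\Omega-1_{\R^N\setminus\Omega}$, where $\Omega$ locally
minimizes perimeter. Moreover, $R_j^{1-N}E(w,B_{\rho R_j})$ converges to a
fixed positive multiple of $\Per(\Omega,B_\rho)$ for almost every $\rho$.

Hence $\rho^{1-N}\Per(\Omega,B_\rho)$ is a positive constant. By the
monotonicity formula for minimal sets \cite{G}, $\Omega$ is a nontrivial
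minimizing cone. If $N=2$, it is a half-plane. If $N\ge3$, its reduced
boundary is a smooth minimal hypersurface, invariant under dilations and under
rotations of $x'$. Off the axis it consists of cones $x_1=k|x'|$, and these
are minimal only for $k=0$. So $\Omega$ is a half-space in every case. This is
impossible, because $\Omega$ is symmetric.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The inductive scheme}\label{scheme}

Each construction starts from a number $\delta_*>0$ and an odd function
$f_*\in C^\infty(\R)$ such that
\[
f_*>0\text{ on }[\tfrac38,\tfrac12),\qquad f_*=0\text{ on }[\tfrac12,\infty),
\qquad\int_s^{1/2}f_*>0\quad(0\le s<\tfrac12).
\]
A smooth function $f$ is \emph{admissible} if $f=f_*$ on $[-\frac38,\frac38]$,
$f=0$ outside $(-1,1)$, $u(f-f_*)(u)\ge0$, and $\|f-f_*\|_{C^1}\le\delta_*$.

Let $b_n=1-2^{-n}$. Let $K\ge4$ be a constant depending only on $\beta$ and
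$C_0$, to be fixed in Subsection \ref{positive}. Choose a decreasing sequence
$d_n\to0$ in $(0,1]$ such that
\begin{equation}\label{dn}
10\,d_n\|\beta_J\|_{C^n}\le2^{-n-1}\delta_*\qquad\text{whenever }|J|\ge2^{-n-2}/K.
\end{equation}
Let $\cF_n$ be the set of admissible $f$ such that $uf(u)>0$ for
$\frac38\le|u|<b_n$, $f(u)=0$ for $|u|\ge b_n$, and
\[
\|f-f_*\|_{C^1}\le(1-2^{-n})\delta_*,\qquad 0<\Big|\int f\Big|\le d_n .
\]
For small $d>0$, the function $f_*+d\beta_{(3/8,1/2)}$ belongs to $\cF_1$.

Let $\cS_n$ be a set of pairs $(f,u_0)$, where $f\in\cF_n$ and $u_0$ is smooth
and symmetric with $|u_0|\le b_n$. We say that $(\cS_n)$ has the
\emph{switching property} if $\cS_1\ne\emptyset$ and the following holds. For
all $(f,u_0)\in\cS_n$ and $\e_0,R>0$ there are a time $t\ge n$ and a family
$(f^s,u_0^s)\in\cS_{n+1}$, continuous and nondecreasing in $s\in[0,1]$, such
that
\begin{itemize}
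\item[(S1)] $u(f^s-f)(u)\ge0$, $\|f^s-f\|_{C^n}\le2^{-n-1}\delta_*$, and
$|f^s-f|\le\e_0$ on $[-b_n,b_n]$;
\item[(S2)] $u_0^s=u_0$ in $B_R$;
\item[(S3)] the corresponding solutions satisfy $u^0(0,t)<-b_n+1/n$ and
$u^1(0,t)>b_n-1/n$.
\end{itemize}
The new nonlinearity has to be very close to the old one only on the range of
the old solution. This is why a smooth limit is possible.

\begin{prop}\label{induction}
Assume the switching property. Then there are $(f_n,u_{0,n})\in\cS_n$, each
pair taken from the family associated with the preceding one, with the
following properties. The $f_n$ converge in $C^\infty$ to an admissible $f$
with $uf(u)>0$ for $\frac38\le|u|<1$. On each ball the $u_{0,n}$ are
eventually equal to a function $u_0$. The solution of \eqref{eq}, \eqref{ic}
for $(f,u_0)$ is not quasiconvergent.
\end{prop}

\begin{proof}
For a solution $u$ put $\nu(u,t)=\sup_xe^{-|x|}|u_t(x,t)|$. Given
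$(f_n,u_{0,n})$, take a family and a time $t_n$ from the switching property.
Let $(f_{n+1},u_{0,n+1})$ be a member which maximizes $\nu(u^s,t_n)$, and call
the maximum $\nu_n$.

The chosen solution takes values in $[-b_{n+1},b_{n+1}]$. By \eqref{gauss} and
parabolic estimates, there are $\e_n,R_n>0$ with the following property. The
value $\nu_n$ changes by at most $1/n$ if $f_{n+1}$ is replaced by an
admissible function which is $\e_n$-close to it on that interval, and the data
are changed outside $B_{R_n}$ while staying in $[-1,1]$. At step $k$ we use
$\e_0=2^{-k}\min_{n<k}\e_n$ and $R\ge\max\{k,R_1,\dots,R_{k-1}\}$. Then the
limits $f$ and $u_0$ exist, and the limit solution satisfies
\[
\nu(u,t_n)\ge\nu_n-1/n .
\]
Moreover $\int f=0$, so $f$ satisfies the hypotheses of Lemma \ref{nofol}.

Suppose that $\nu_n\to0$ along a subsequence. Let $\sigma\in(-1,1)$ be
rational. By (S3), for large $n$ some member of the $n$th family satisfies
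$u^s(0,t_n)=\sigma$. Along a diagonal subsequence, these functions
$u^s(\cdot,t_n)$ converge in $C^2_{loc}$ to symmetric steady states $w_\sigma$
for $f$. They are ordered by the comparison principle, which contradicts Lemma
\ref{nofol}.

So $\liminf\nu(u,t_n)>0$. No accumulation point of $u(\cdot,t_n)$ can then be
a steady state.
\end{proof}

The limit solution takes values in $[-1,1]$. We may therefore redefine $f$
outside this interval, keeping it smooth, so that $uf(u)<0$ for $|u|>1$.

\subsection{Compactly supported data: reduction to coexistence}

We say that $u_0$ has the \emph{coexistence property} if the following holds
for every admissible $f$. There are arbitrarily large balls on which
$u\ge\frac38$ at some time, and arbitrarily large balls on which
$u\le-\frac38$ at some time.

\begin{prop}\label{reduction}
Let $u_0$ be smooth and symmetric, with $|u_0|\le\frac12$, and assume that it
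has the coexistence property. Then the sets $\cS_n=\cF_n\times\{u_0\}$ have
the switching property.
\end{prop}

\begin{proof}
Let $f$ be admissible. Let $a$ be its largest zero below $-\frac38$ and $b$
its smallest zero above $\frac38$. We claim that $u\to b$ locally uniformly if
$\int_a^bf>0$.

In that case $\int_s^qf>0$ for all $s\in[a,q)$, provided $q<b$ is close to
$b$. So the solution of $\phi''+f(\phi)=0$ starting at $(q,0)$ crosses $a$.
Hence there is a lower profile with plateau $q$, foot below $a$ and positive
speed. By coexistence and comparison with $\dot\xi=f(\xi)$, we have $u\ge q$
on arbitrarily large balls. Lemma \ref{ball} gives $\liminf u\ge q$ locally
uniformly, which proves the claim. Similarly $u\to a$ if $\int_a^bf<0$.

Now let $f\in\cF_n$. By symmetry we may assume $I=\int f<0$. Write $b=b_n$,
$b'=b_{n+1}$ and $d=d_{n+1}/4$. Take a smooth $h\ge0$ supported in
$(\frac38,b')$ with $h(b)>0$, and set
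\[
f^s(u)=f(u)-d\beta_{(-b',-b)}(u)+(|I|+3d)\beta_{(b,b')}(u)+\e\big(sh(u)-h(-u)\big).
\]
For small $\e$, (S1) holds by \eqref{dn}. For $s>0$ we have $f^s\in\cF_{n+1}$
and $\int f^s=2d+O(\e)>0$, so $u^1\to b'$. On the other hand, $f^0(b)=0$ and
$\int_{-b'}^bf^0<0$, so $u^0\to-b'$. Hence (S3) holds for some $t\ge n$. By
continuity it still holds if the parameter is restricted to $[s_0,1]$ with
$s_0>0$ small.
\end{proof}

To prove Theorem \ref{thm1}, it remains to find suitable $f_*$, $\delta_*$ and
a compactly supported $u_0$ with the coexistence property.

\subsection{Compactly supported data: a stable limit at infinity}

Here $f_*$ has stable zeros at $0$ and $\pm\frac14$. The phases $\pm\frac14$
invade $0$ with exactly the same speed, so they keep their own sectors. The
phases beyond $\pm\frac38$ move slowly inside these sectors, where they are
protected from each other.

Let $g_0$ be smooth and odd, and bistable on $[0,\frac14]$, with
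$g_0'(0),g_0'(\frac14)<0$ and $\int_0^{1/4}g_0>0$. It has a decreasing
traveling wave from $\frac14$ to $0$ with positive speed \cite{FM}.
Multiplying $g_0$ by a constant, we make this speed equal to $1$. By oddness
there is also a decreasing wave from $0$ to $-\frac14$ with speed $-1$, and a
standing wave from $\frac14$ to $-\frac14$.

For small $\kappa>0$, let $\delta_*=\kappa^3$ and let $f_*$ be odd, with
\[
f_*=g_0\ \text{ on }[0,\tfrac14],\qquad
f_*=\kappa^2\beta_{(1/4,1/2)}-\zeta\ \text{ on }[\tfrac14,\infty).
\]
Here $0\le\zeta\le\kappa^3$ is supported in $[\frac14,\frac14+\kappa]$ and is
chosen so that $f_*$ is smooth.

It is convenient to prescribe the data at a large time $T_0$, chosen after
$\kappa$. For a unit vector $e$, let $\vartheta(x)$ be the angle between $x$
and $e$, and let $X(t)=c_\beta\kappa te$. Take a symmetric
$u_0\in C_c^\infty(B_{T_0})$ with $|u_0|\le\frac38$, and with
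$|u_0|\le\frac14$ outside $B_{\kappa T_0}$. For $e=e_1$ we require that
\begin{gather*}
u_0\ge0\ \text{ if }\vartheta\le\tfrac12,\qquad
u_0\ge\tfrac14\ \text{ if }\vartheta\le\tfrac12,\ \kappa^2T_0\le|x|\le T_0-1,\\
u_0=\tfrac38\ \text{ if }|x-X(T_0)|\le|X(T_0)|/10 .
\end{gather*}
We require the same of $-u_0$ for $e=e_2$. These requirements are compatible
with symmetry, since $\frac12+\frac12<\frac\pi2$.

Let $f$ be admissible. Then so is $-f(-u)$, so it suffices to study the
positive phase. All constants below are independent of $f$. For $u\ge\frac14$
we have $f(u)\le C\kappa^2(u-\frac14)$, and symmetrically for $u\le-\frac14$.
So, for small $\kappa$, \eqref{gauss} gives
\begin{equation}\label{outer}
|u(x,t)|\le\tfrac14+Ce^{-ct}\qquad(|x|\ge t/50,\ t\ge T_0).
\end{equation}

\begin{lemma}\label{sector}
There is $M$ such that the following holds if $T_0$ is large. At each time
$T=4^kT_0$, $k\ge0$, we have $u\ge\frac14-T^{-1/2}$ on the set where
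$\vartheta\le\frac14$ and $T/8\le|x|\le T-M\sqrt T$.
\end{lemma}

\begin{proof}
Put $\delta=T^{-1/2}$ and $E=M\sqrt T$. Let $\mathcal I(T,\alpha)$ be the
statement that, at time $T$,
\begin{align*}
u&\ge-\delta/2&&\text{outside }\mathcal N=\{|x|\le T/8\}\cup\{|x|\le T+E,\ \vartheta\ge\alpha\},\\
u&\ge\tfrac14-\delta&&\text{on }\{T/8\le|x|\le T-E,\ \vartheta\le\alpha\}.
\end{align*}
The data satisfy $\mathcal I(T_0,\frac12)$. We show that
$\mathcal I(T,\alpha)$ implies $\mathcal I(4T,\alpha-4\tau)$, where
$\tau=T^{-1/5}$. This proves the lemma, since the total loss of angle is
$O(T_0^{-1/5})$.

Apply Lemma \ref{wave} to the three waves above, and use the resulting
profiles in Lemma \ref{ball}, with radii at least $2\sqrt T$. Together with
\eqref{outer}, this gives a constant $C_1$ for which the following statements
hold. All times lie in $[T,4T]$, and all balls are assumed to lie in
$\{|x|\ge T/10\}$.
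\begin{itemize}
\item[(B1)] If $u(\cdot,T)\ge-\delta/2$ in $B(x,t-T+C_1\sqrt T)$, then
$u(x,t)\ge-\delta/2$.
\item[(B2)] Let a ball of radius $2\sqrt T$ move with speed $1-C_1\delta$. If
$u\ge\frac14-\delta$ in it at time $T$, and $u\ge-\delta/2$ in it throughout,
then $u\ge\frac14-\delta$ at its center throughout.
\item[(B3)] If $u(\cdot,t')\ge\frac14-\delta$ in $B(x,C_1\sqrt T)$, then
$u(x,t)\ge\frac14-\delta$ for $t\ge t'$.
\end{itemize}

First we claim that $u(x,t)\ge-\delta/2$ if
\begin{equation}\label{clean}
|x|\ge t+E+C_1\sqrt T,\qquad\text{or}\qquad
|x|\ge t-T^{0.55}\ \text{ and }\ \vartheta(x)\le\alpha-\tau .
\end{equation}
In both cases the ball in (B1) lies in $\{|y|>T/2\}$, and we check that it
misses $\mathcal N$. This is clear in the first case. In the second we may
assume $|x|\le5T$. For $y\in\mathcal N$ with $|y|\ge T/2$ we have
$|x-y|^2\ge(|x|-|y|)^2+c\tau^2T^2$. Hence
\[
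|x-y|\ge|x|-|y|+c'\tau^2T\ge t-T-T^{0.55}-E+c'T^{0.6},
\]
which proves the claim.

Next let $C_2=3C_1+2$. Then $u(x,t)\ge\frac14-\delta$ if
\begin{equation}\label{layer}
t-T^{0.54}\le|x|\le t-E-C_2\sqrt T,\qquad\vartheta(x)\le\alpha-2\tau .
\end{equation}
To see this, apply (B2) to the ball which moves radially outward and arrives
at $x$ at time $t$. It starts in the set where
$u(\cdot,T)\ge\frac14-\delta$, and it stays in the region \eqref{clean}.

Now let $\vartheta(x)\le\alpha-3\tau$ and
$T/4\le|x|\le t-E-(C_1+C_2)\sqrt T$. Put
\[
t'=\max\{T,\ |x|+E+(C_1+C_2)\sqrt T\}.
\]
Then $u(\cdot,t')\ge\frac14-\delta$ in $B(x,C_1\sqrt T)$, either by
$\mathcal I(T,\alpha)$ or by \eqref{layer}. So $u(x,t)\ge\frac14-\delta$ by
(B3). This region overlaps the second region in \eqref{clean}, and together
they cover the part $|x|\ge T/4$ of the sector.

Finally we improve the levels. Let $t_1$ be a time in which $\dot\xi=f_*(\xi)$
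reduces small distances to $0$ and to $\frac14$ by a factor $4$. Use the
preceding bounds at time $4T-t_1$, and compare with this equation on balls of
radius $\sqrt T$. By \eqref{gauss} the error is $O(e^{-cT})$. So at time $4T$
the bounds hold with $\delta/2$ in place of $\delta$, on sets smaller by
$\sqrt T$. If $M\ge C_1+C_2+2$, this gives $\mathcal I(4T,\alpha-4\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
We first show that a large ball in which $u\ge\frac14-\kappa$ shrinks with
speed $O(\kappa^2)$ at most, whatever surrounds it. Let $\bar g$ equal $g_0$ on
$[-\frac14,\frac14]$ and $0$ below $-\frac14$. Then $f>\bar g-C\kappa^2$ on
$[-1,\frac14]$, with $C$ independent of $\kappa$. Let $q=\frac14-\kappa$, and
solve
\[
\phi''-C'\kappa^2\phi'+\bar g(\phi)=C\kappa^2,\qquad\phi(0)=q,\quad\phi'(0)=0 .
\]
While $\phi$ decreases,
\[
\tfrac12\phi'^2=\int_\phi^q(\bar g-C\kappa^2)+C'\kappa^2\int_0^\xi\phi'^2 .
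\]
The first term on the right is positive for $0\le\phi<q$. It is bounded below
by a positive constant for $0\le\phi\le\frac18$, and by $-C''\kappa^2$ for
$-1\le\phi\le0$. So for a large $C'$ independent of $\kappa$, the function
$\phi$ decreases to $-1$. It is a lower profile for $f$ with plateau $q$, foot
$-1$ and speed $-C'\kappa^2$.

Fix $t\ge T_0$ and put $r=|X(t)|=c_\beta\kappa t$. We claim that $u\ge q$ in
$B(X(t),r/5)$ at some time in $[T_0,t]$. If $6.4r<T_0$, this holds at time
$T_0$ by the choice of $u_0$. Otherwise it holds by Lemma \ref{sector}, at a
time $4^kT_0\in[1.3r,6.4r]$. Since $\kappa^2t$ is much smaller than $r$, Lemma
\ref{ball} now gives
\[
u(\cdot,t)\ge\tfrac14-\kappa\quad\text{in }B\big(X(t),|X(t)|/10\big)\qquad(t\ge T_0).
\]

By \eqref{bump}, $\kappa^2\beta_{(1/4,1/2)}$ has a lower profile with plateau
$\frac38$ and speed $4c_\beta\kappa$. Its foot is a number slightly below
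$\frac14$, independent of $\kappa$, and it satisfies the differential
inequality with a margin $c\kappa^2$. On its range,
$f\ge\kappa^2\beta_{(1/4,1/2)}-\kappa^3$. So it is a profile for $f$ as well.
Apply Lemma \ref{ball} with this profile to the moving balls
$B(X(t),|X(t)|/10)$. We obtain $u\ge\frac38$ on balls whose radii tend to
infinity.

Thus $u_0$ has the coexistence property. Propositions \ref{reduction} and
\ref{induction} complete the proof.
\end{proof}

\subsection{Compactly supported data: an unstable limit at infinity}

For the rest of the paper we take $\delta_*=\frac18$ and choose $f_*$ such that
\[
f_*(u)=u\ \text{ on }[0,\tfrac18],\qquad
0<f_*(u)\le\min\{u,\tfrac14\}\ \text{ on }(0,\tfrac12).
\]
Every admissible $f$ then satisfies $f(u)\ge u$ for $u\le\frac18$. Hence a
solution of $z_t=\Delta z+z$ with $z\le\frac18$ is a subsolution of
\eqref{eq}, however negative it may be. The subsolutions below are modeled on
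those used for the Fisher--KPP equation in \cite{HNRR}.

\begin{lemma}\label{kpp}
Let $z_0\in C_c^\infty(\R^N)$ and $H(\xi)=\int e^{\xi\cdot x}z_0(x)\,dx$.
Assume that $H(\xi)\le-c(1-|\xi|)$ for $|\xi|\le1$, with $c>0$, and that
$H(e)=0$ for a unit vector $e$. Then the following holds for small $\e>0$. If
$f$ is admissible and $\e z_0\le u_0$, $|u_0|\le1$, then $u\ge\frac38$ on
arbitrarily large balls at suitable times.
\end{lemma}

\begin{proof}
We may take $e=e_1$. Let $z$ solve $z_t=\Delta z+z$ with data $z_0$. For
$t\ge1$ and $|x|\le3t$,
\begin{equation}\label{expand}
z(x,t)=e^tG(x,t)\big[H(x/2t)+O(1/t)\big].
\end{equation}
So $z\le0$ for $|x|\le2t-C$. Also $|z|\le Ce^{2t-|x|}$, by comparison with
exponential solutions. Hence $z$ is bounded above. For small $\e$ we have
$\e z\le\frac18$, and therefore $u\ge\e z$.

Let $y=x-2te_1$. A function $e^{-y_1}Z(y,t)$ solves $z_t=\Delta z+z$ exactly
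when $Z$ solves the heat equation. The hypotheses give $\nabla H(e_1)=De_1$
with $D>0$. So, by \eqref{expand}, $Z=e^{y_1}z$ satisfies
\[
Z(y,t)=\frac{G(y,t)}{2t}\big[Dy_1+O(1+|y|^2/t)\big]\qquad(|y|\le t).
\]

Fix a large $T$, and let $Y(y)=e^{y_1}u(y+2Te_1,T)$. Then
$Y\ge\max\{\e Z(\cdot,T),-e^{y_1}\}$. We claim that
\begin{equation}\label{Ybounds}
Y\ge cT^{-(N+1)/2}\ \text{ in }B(2\sqrt Te_1,\sqrt T),\qquad\int Y_-\le T^{-4/3}.
\end{equation}
The first bound is immediate. For the second, the region
$|y|\ge\sqrt T\log T$ contributes less than any power of $T$, by Gaussian
decay. In the rest of space, $Y\ge0$ for $y_1\ge C\log^2T$, and $e^{y_1}$ is
negligible for $y_1\le-C\log^2T$. In the remaining slab,
$|Z|\le CT^{-1-N/2}\log^2T$. So $\int Y_-\le CT^{-3/2}\log^{N+3}T$.

Define $\ell$ by $e^\ell=\e'T^{1+N/2}$, where $\e'$ is a small constant. Let
$y^*$ be the reflection of $y$ in the plane $y_1=-\ell$. Take a smooth function
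$0\le\psi\le c$, not identically zero, supported in $B(2e_1,1)$. For $t\ge T$,
let $Z_1$ and $Z_2$ solve the heat equation with data
\[
Y_-\qquad\text{and}\qquad T^{-(N+1)/2}\big[\psi(y/\sqrt T)-\psi(y^*/\sqrt T)\big],
\]
respectively. The function $Z_2$ is odd about the plane, it is nonpositive for
$y_1\le-\ell$, and $|\nabla Z_2|\le CT^{-1-N/2}$. Hence
$e^{-y_1}Z_2\le C\e'\le\frac18$. By \eqref{Ybounds} and comparison,
\[
u\ge e^{-y_1}(Z_2-Z_1)\qquad\text{and}\qquad u\ge-e^{-y_1}Z_1\qquad(t\ge T).
\]
At time $2T$, \eqref{Ybounds} gives $e^{-y_1}Z_1\le CT^{-1/3}e^{-(y_1+\ell)}$.
At the point $y=(1-\ell)e_1$, the reflection formula gives
$Z_2\ge cT^{-1-N/2}$, and so $e^{-y_1}Z_2\ge c\e'$.

Translate this point to the origin and let $T\to\infty$. Along a subsequence,
$u(\cdot,2T)$ converges locally uniformly to a function $w\ge0$ with $w(0)>0$.
We have $f'(0)>0$ and $f>0$ on $(0,\frac12)$. By the hair-trigger effect
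\cite{AW}, the solution with data $w$ has lower limit at least $\frac12$,
locally uniformly. Continuous dependence gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
Let $\chi\in C_c^\infty$ be radial, nonnegative and not zero, and put
$\hat\chi(\xi)=\int e^{\xi\cdot x}\chi\,dx>0$. Let $m_+$ and $m_-$ be the
uniform probability measures on $\{\pm e_1\}$ and on $\{x_1=0,\ |x'|=1\}$.
Their Laplace transforms are $\cosh\xi_1$ and $S(|\xi'|)$, where $S$ is convex
and strictly increasing on $[0,\infty)$, with $S(0)=1$. Put
$v=\chi*(m_+-m_-)$.

For $z_0=v-(\cosh1-1)\chi$ we have $H(e_1)=0$ and
$H\le\hat\chi\,(\cosh|\xi|-\cosh1)$. For $z_0=-v-(S(1)-1)\chi$ we have
$H(e_2)=0$ and $H\le\hat\chi\,(S(|\xi|)-S(1))$. By convexity, Lemma \ref{kpp}
applies in both cases. So $u_0=\e v$ has the coexistence property for small
$\e$. Propositions \ref{reduction} and \ref{induction} complete the proof.
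\end{proof}

\subsection{Positive data}\label{positive}

We construct data $u_0>-1$ which tend to $-1$ at infinity. Theorem \ref{thm2}
then follows by the change of variable $u\mapsto(u+1)/2$.

Let $\cS_n$ consist of the pairs $(f,u_0)$ as in Subsection \ref{scheme} such
that $\int f>0$, $u_0=-b_n$ outside a compact set, and $u\to b_n$ locally
uniformly. By Lemmas \ref{ball} and \ref{speed}, $\cS_1\neq\emptyset$.

\begin{prop}\label{switch}
The sets $\cS_n$ have the switching property, with $u_0^s\le u_0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm2}]
Apply Proposition \ref{induction}. The limit data satisfy $-1<u_0<1$. For each
$n$ they satisfy $u_0\le-b_n$ outside a compact set, so $u_0\to-1$ at
infinity.
\end{proof}

Before proving the proposition we describe the solution. The upper phase
occupies a growing ball. Small dents in the data cause a deeper lower phase to
appear just outside the two poles of this ball. The new phase erodes the ball.
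It reaches the center slightly before it reaches nearby points of the
equatorial plane. During this short delay the upper phase passes to a deeper
well, and what is left of it starts to grow again.

\begin{proof}[Proof of Proposition \ref{switch}]
Let $(f,u_0)\in\cS_n$, and put
\[
I=\int f,\quad b=b_n,\quad a=-b,\quad b'=b_{n+1},\quad a'=-b',\quad
\alpha=b'-b,\quad m=b+\alpha/K .
\]

\emph{Step 1: speeds.} For small $\ell=(\ell_0,\ell_1,\ell_2)$ with
nonnegative entries, let
\[
g^\ell=f-2I\,\beta_{(a',a-\ell_0)}+\tfrac12I\,\beta_{(b+\ell_1,m)}
+\tfrac12(I+d_{n+1})\,\beta_{(m+\ell_2,b')},\qquad g=g^0 .
\]
The integrals of $g$ over $[a,b]$, $[a',b]$, $[a',m]$ and $[a',b']$ are $I$,
$-I$, $-I/2$ and $d_{n+1}/2$. We apply Lemma \ref{speed} on each of these
intervals. Let $c_1>0$ and $-c_2<0$ be the speeds $c^*$ on the first two. The
speed on the third is less than $-c_3$, where $c_3=I/(4C_0)$. Note that
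$c_2\le C_0I=4C_0^2c_3$.

On $(-\infty,a]$, the function $g^\ell$ has Lipschitz constant at most
$\Lambda=8\|\beta'\|_\infty I/\alpha^2$. Put
\[
\Gamma=\big(C_0+6\|\beta'\|_\infty^{1/2}\big)\frac{\sqrt I}{\alpha},\qquad
\gamma=\frac{c_\beta K}{2\sqrt2}\,\frac{\sqrt I}{\alpha}.
\]
Then $\Gamma>2\sqrt\Lambda$ and $\Gamma\ge c_2$. We now fix $K$, depending only
on $\beta$ and $C_0$, so that $\gamma\ge40C_0\Gamma$.

Let $\e>0$ be small. Lemma \ref{speed} and \eqref{bump} provide the following
profiles for $g$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & type & speed & plateau in & foot\\\hline
$\phi_1$ & lower & $(1-\e)c_1$ & $(0,b)$ & $<a$\\
$\phi_2$ & upper & $-(1+\e)c_1$ & $(a,0)$ & $>b$\\
$\phi_3$ & lower & $-(1+\e)c_2$ & $(0,b)$ & $<a'$\\
$\phi_4$ & upper & $(1-\e)c_2$ & $(a',a)$ & $>b$\\
$\phi_5$ & upper & $c_3$ & $(a',a)$ & $>m$\\
$\phi_6$ & lower & $2\gamma$ & $(b,m)$ & $<b$\\
$\phi_7$ & lower & positive & $(0,b')$ & $<a'$
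\end{tabular}
\end{center}
The plateaus of $\phi_4$ and $\phi_5$ lie below $a$ by the last assertion of
Lemma \ref{speed}(ii).

\emph{Step 2: the family.} Define the following numbers, which do not depend
on $\e$:
\begin{gather*}
t_0=\frac1{c_1},\qquad t_*=t_0+\frac1{c_2},\qquad y_*=\frac{c_2}{2\Gamma}\le\frac12,
\qquad\eta=\frac{2c_2}{\gamma^2},\\
T_0=t_*+\frac{c_2}{\Gamma^2},\qquad T_1=t_*-\eta,\qquad T_2=\frac{4c_2\eta}{c_3}.
\end{gather*}
Then $T_1>t_0$, and
\begin{equation}\label{budget}
\frac{y_*}{\gamma}+T_2\le\Big(\frac1{80}+\frac1{50}\Big)\frac{c_2}{\Gamma^2}
<\frac{c_2}{12\,\Gamma^2}=\frac{y_*^2}{3c_2}.
\end{equation}
We choose $\e$ small compared with these quantities, then $\mu>0$ small, and
finally $\la$ large. The constants in $O(\e)$ do not depend on $\e,\mu,\la$.

Let $\ell_i=\mu T_i$. Take a smooth $h$ supported in $\{\frac38<|u|<b'\}$, with
$|h|\le1$ and $uh(u)\ge0$. We require that $h=-1$ near $[a-\ell_0,a]$ and
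$h=1$ near $[b,m+\ell_2]$. Set
\[
f^\la=g^\ell+\frac\mu\la\,h .
\]
For small $\mu$ and large $\la$, this function belongs to $\cF_{n+1}$, has
positive integral, and satisfies (S1) by \eqref{dn}. The seven profiles are
profiles for $f^\la$. The strict inequalities in the table remain true with
$a-\ell_0$, $b+\ell_1$, $m+\ell_2$ in place of $a$, $b$, $m$, wherever these
replacements make them stronger.

Let $P=(1+4\e)e_1$, and let $D$ be the union of the closed balls of radius
$\e$ about $\pm P$. Take a smooth symmetric $\zeta$ supported in $D$, with
$0\le\zeta\le1$ and $\zeta=1$ near $\pm P$. Put $t_0'=(1+\e)t_0$ and
\[
v_0^s(x)=u_0(x)-(1-s)(\ell_0-\mu t_0')\,\zeta(x/\la)\qquad(0\le s\le1).
\]
For large $\la$ we have $u_0=a$ on $\la D$. Let $u^\la$ be the solution for
$(f^\la,v_0^0)$, and let $U_*,U^*$ be its rescaled limits.

We use Lemma \ref{clock} in two ways. First, at a fixed point, $U_*$ increases
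at rate at least $\mu$ as long as it stays in $(0,b')$. Likewise $U^*$
decreases at rate at least $\mu$ in $(a',0)$. Second, on compact intervals
where $g^\ell\neq0$, the lemma applies with an arbitrarily large rate. By
semicontinuity, it follows that for $t>0$
\begin{equation}\label{gaps}
U_*\notin(0,b)\cup(b+\ell_1,m)\cup(m+\ell_2,b'),\qquad U^*\notin(a',a-\ell_0).
\end{equation}
In particular, $U_*\ge b$ on the open set $\mathcal H=\{t>0,\ U_*>0\}$.

\emph{Step 3: first bounds.} Comparison with $\dot\xi=f^\la(\xi)$ gives
\begin{equation}\label{ode}
\begin{gathered}
u^\la\le b+\ell_1\quad(t\le\la T_1),\qquad
u^\la\le m+\ell_2\quad(t\le\la(T_1+T_2)),\\
u^\la\ge a-\ell_0\quad(t\le\la t_0').
\end{gathered}
\end{equation}
As $\la\to\infty$, $u^\la$ converges locally uniformly to the solution for
$(f,u_0)$, and that solution tends to $b$. So at some fixed time $u^\la$
exceeds the plateau of $\phi_1$ on a large fixed ball. We apply Lemma
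\ref{ball} with $\phi_1$ to this ball. We also apply it with $\phi_2$ to balls
on which the data are at most $a$. This yields
\begin{equation}\label{growth}
\begin{aligned}
U_*&>0&&\text{if }|x|<(1-\e)c_1t,\ \ t<t_0',\\
U^*&<0&&\text{if }|x|>(1+\e)c_1t,\ \ 0\le t<T_1 .
\end{aligned}
\end{equation}
For the data $v_0^1$, the last bound in \eqref{ode} holds up to time
$\la T_0$. The same argument then shows that
\begin{equation}\label{high}
\text{the lower limit for the data $v_0^1$ is at least $b$ at $(0,t)$, for $0<t<T_0$.}
\end{equation}

Next we show that the new lower phase spreads from $D$ with speed at most
$\Gamma$:
\begin{equation}\label{protect}
U_*(x,t)\ge a-\ell_0\qquad\text{if }t_0\le t<T_0,\ \dist(x,D)>\Gamma(t-t_0).
\end{equation}
Let $\xi(t)=a-\mu t/\la$. Up to time $\la t_0'$, the function $(\xi-u^\la)_+$
is a subsolution of the heat equation, because $f^\la=-\mu/\la$ on
$[a-\ell_0,a]$. Initially it is supported in $\la D$. So for any small
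$\e'>0$ and large $\la$, the function $z=\xi-\e'-u^\la$ is negative at time
$\la t_0'$ outside the $\e'\la$-neighborhood of $\la D$. As long as
$\xi-\e'\ge a-\ell_0$, we have, wherever $z>0$,
\[
z_t-\Delta z=-\mu/\la-f^\la(u^\la)\le\Lambda(a-\ell_0-u^\la)_+\le\Lambda z .
\]
Since $\Gamma>2\sqrt\Lambda$, \eqref{protect} follows from \eqref{gauss} and
\eqref{ode}.

\emph{Step 4: the lower phase reaches the origin.} By \eqref{growth},
$U^*(P,t)<0$ for $0\le t\le(1+2\e)t_0$. Near $P$ the data equal
$a-\ell_0+\mu t_0'$. So Lemma \ref{clock} and \eqref{gaps} give
$U^*(P,(1+2\e)t_0)\le a'$.

We use $\phi_4$, together with \eqref{ode} and \eqref{gaps}. At time $T_1-\e$
it gives $U^*\le a'$ in a ball about $P$ of radius $1-c_2\eta-O(\e)$. We then
use $\phi_5$ up to the time $t^\sharp=T_1+T_2/2<T_0$. The radius becomes at
least
\[
1-c_2\eta+c_3T_2/2-O(\e)=1+c_2\eta-O(\e)>|P| .
\]
Hence
\begin{equation}\label{low}
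U^*(0,t^\sharp)\le a'.
\end{equation}

\emph{Step 5: points near the origin survive longer.} We claim that there is
$C_*$, independent of $\e$, such that
\begin{equation}\label{survive}
(ye_2,t)\in\mathcal H\qquad\text{if }0\le y\le y_*,\quad
t_0\le t\le t_*+\frac{y^2}{3c_2}-C_*\e .
\end{equation}
Fix such $y$ and $t$. Let $x=ye_2$, $\rho=1-2\e$ and $c=(1+2\e)c_2$. The
compact set
\[
Q=\{(z,s):\ t_0\le s\le t,\ |z|\le\rho,\ |z-x|\le c(t-s)\}
\]
contains $(x,t)$. Suppose that it is not contained in $\mathcal H$, and take
$(z,s)\in Q\setminus\mathcal H$ with $s$ minimal. By \eqref{growth}, $s>t_0$.

Suppose first that $|z|<\rho$. For small $\sigma>0$, the closed ball of radius
$c\sigma$ about $z$ at time $s-\sigma$ lies in $Q$, and hence in $\mathcal H$.
The profile $\phi_3$ shrinks this ball with a speed less than $c$. So
$(z,s)\in\mathcal H$, a contradiction.

Suppose now that $|z|=\rho$. Put $\bar z=z/\rho$ and
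$\delta=\dist(\bar z,\{\pm e_1\})$. Then
$1+y^2-|\bar z-x|^2=2y\bar z_2\le2y\delta$. Consequently
\[
1+y^2/3\le\sqrt{1+y^2}\le|\bar z-x|+2y\delta .
\]
Since $2y/c_2\le1/\Gamma$, it follows that
\[
s-t_0\le t-t_0-\frac{|z-x|}{c}\le\frac{\delta}{\Gamma}-C_*\e+O(\e).
\]
On the other hand, $\dist(z,D)\ge\delta-7\e$. For large $C_*$ we obtain
$\dist(z,D)>\Gamma(s-t_0)$. By \eqref{protect}, $U_*\ge a-\ell_0$ in a small
ball about $z$ throughout $[t_0,s]$. By \eqref{growth}, this ball lies in
$\mathcal H$ at time $t_0$. Using $\phi_1$ with speed $0$, we again get
$(z,s)\in\mathcal H$. This contradiction proves \eqref{survive}.

\emph{Step 6: the upper phase recovers.} By \eqref{growth} and
\eqref{survive}, $(0,t)\in\mathcal H$ for $0<t\le t_*-C_*\e$. Thus $U_*(0,t)$
starts from a value at least $b$ and increases at rate at least $\mu$. It
exceeds $b+\ell_1$ for $t>T_1$. By \eqref{gaps}, $U_*(0,T_1+\eta/4)\ge m$.

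Consider the path $(ye_2,t(y))$, $0\le y\le y_*$, where
$t(y)=T_1+\eta/4+y/\gamma$. Since
\[
\frac y\gamma\le\frac{y^2}{3c_2}+\frac{3c_2}{4\gamma^2}=\frac{y^2}{3c_2}+\frac38\eta ,
\]
we have $t(y)\le t_*+y^2/(3c_2)-\frac38\eta$. By \eqref{survive}, a
neighborhood of the path lies in $\mathcal H$. There $U_*\ge b$, which exceeds
the foot of $\phi_6$. Apply Lemma \ref{ball} with $\phi_6$ to a small ball
whose center follows the path, with speed $\gamma$. Together with
\eqref{gaps}, this gives $U_*(y_*e_2,t(y_*))\ge m$.

We have $t(y_*)\le t_*+y_*/\gamma$. By \eqref{budget} and \eqref{survive}, the
point $y_*e_2$ stays in $\mathcal H$ for more than $T_2$ further units of
time. In that time $U_*$ passes $m+\ell_2$ there. By \eqref{gaps}, it reaches
$b'$. So, for large $\la$, at some time $u^\la$ exceeds the plateau of
$\phi_7$ on a ball whose radius is proportional to $\la$.

\emph{Step 7: conclusion.} Fix a large $\la$, and put $f^s=f^\la$ and
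$t=\la t^\sharp$. Let
\[
u_0^s=a'+\chi\,(v_0^s-a'),
\]
where $\chi$ is a radial cutoff function, $0\le\chi\le1$, equal to $1$ on a
very large ball. This family is continuous and nondecreasing in $s$, and it
satisfies (S2) and $u_0^s\le u_0$. If the ball is large enough, (S3) follows
from \eqref{high}, \eqref{low} and continuous dependence.

For the same reason, the solution with $s=0$ still exceeds the plateau of
$\phi_7$ on a large ball at some time. By comparison, so do all the others.
Lemma \ref{ball} shows that their lower limits are at least this plateau,
locally uniformly. Since $f^\la>0$ on $(0,b')$, they all converge to $b'$
locally uniformly. Hence $(f^s,u_0^s)\in\cS_{n+1}$.
\end{proof}

\end{document}
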